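# Finiteness and classification of colored partition identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sandon and Zanello gave a framework for identities between partitions into distinct colored parts. It contains the five identities attached to the modular equations of Schröter, Russell and Ramanujan. We prove that all nontrivial identities in this framework, for all moduli and all numbers of colors, lie in finitely many linear families. Up to scaling, only finitely many have an exceptional term. We also list every coloring of odd period that satisfies an identity of Farkas–Kra type: there is one family, and there are eleven further colorings, which match classes of Conway's group. Finally, we give the bijection modulo 23 that Sandon and Zanello left open.

## 1. Introduction

Farkas and Kra [FK] proved that $2N+1$ has as many partitions into distinct odd parts as $2N$ has into distinct even parts, if multiples of 7 come in two colors. Berndt [Be] derived five such identities from the modular equations of degrees 3, 5, 7, 11 and 23. He observed that these appear to be the only equations of their type.

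Warnaar [Wa] placed degrees 3 and 7 in a parametric family, and Kim [K1] proved these two cases bijectively. Sandon and Zanello [SZ1, SZ2] introduced a general framework and found bijections for degrees 5 and 11. They left degree 23 open and conjectured thirty further identities, which Berndt and Zhou proved [BZ]. Other examples are in [BB]. The most general constructions I know are Kim's theta function identities [K2, K3]; see also Tang [Ta]. These works construct identities. Here we determine how many there can be.

### Definitions

Write $\mathbf e(x)=e^{2\pi ix}$. A *coloring* is a nonzero periodic function $s:\mathbb Z\to\mathbb Z_{\ge0}$; the part $j\ge1$ is available in $s(j)$ colors. It is *symmetric* if $s(-j)=s(j)$.

Let $D_{s,\varepsilon}(N)$ count partitions of $N$ into distinct colored parts, where the number of parts is arbitrary, even or odd according as $\varepsilon=0,1,-1$. We require $\varepsilon=0$ if $s(0)>0$. An *identity* is a relation
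$$D_{s,\varepsilon}(N)=K\,D_{t,\tilde\varepsilon}(N-r)\qquad\text{for all large }N,\tag{1}$$
with $s,t$ symmetric, $K>0$ and $r\in\mathbb Z$. This includes every relation in [SZ1, Theorem 2.3]. The identity is

- *trivial* if $s=t$;
- *sporadic* if it fails for some $N\in\mathbb Z$;
- *reduced* if the supports of $s$ and $t$ generate $\mathbb Z$, which can be arranged by dividing all parts by a common factor.

The identities modulo 5, 11 and 23 are sporadic, since they fail at $N=1$.

Let $C$ be the least common period of $s$ and $t$. The *dimension* is $n=\sum_{j\bmod C}s(j)$; we shall see that $t$ gives the same number. List the fractions $j/C$, first with multiplicities $s(j)$ and then with multiplicities $t(j)$. This gives a *residue vector* in $(\mathbb R/\mathbb Z)^{2n}$. Conversely, a rational point whose two halves are each stable under negation determines a pair $(s,t)$, on taking $C$ to be its least common denominator.

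A *linear family* is a rational translate of a subtorus, possibly a point, all of whose rational points determine pairs satisfying an identity.

### Results

**Theorem 1.**

(a) There is an absolute constant $n_0$ such that every nontrivial identity has dimension $n\le n_0$. Moreover $8\mid n$.

(b) There are only finitely many reduced sporadic identities. Each has $24\mid n$ and fails for exactly one $N$.

(c) Finitely many linear families contain the residue vectors of all nontrivial identities.

The proof does not give a value for $n_0$, and I do not know whether dimensions other than 8 and 24 occur. For the original problem of odd versus even parts, the answer is explicit.

**Theorem 2.** Let $c$ be a coloring, not assumed symmetric, whose least period $M$ is odd and whose support generates $\mathbb Z$. Let $\mathrm{Od}(N)$ and $\mathrm{Ev}(N)$ count the $c$-colored partitions of $N$ into distinct odd parts and into distinct even parts. There exist $K>0$ and $r\in\mathbb Z$ with
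$$\mathrm{Od}(2N+r)=K\,\mathrm{Ev}(2N)\qquad\text{for all large }N$$
if and only if one of the following holds.

(i) There are integers with $a_1+a_2+a_3\equiv0\pmod M$ such that $c(j)$ is the number of entries of the list $0,0,\pm a_1,\pm a_2,\pm a_3$ congruent to $j$ modulo $M$.

(ii) $c(j)$ depends only on $\gcd(j,M)$, and $c$ appears in the table below.

| $M$ | $c(d)$ for $d\mid M$, $d$ increasing | $r$ | $K$ | Frame shape |
|---|---|---|---|---|
| 1 | 24 | 3 | 2048 | $1^{24}$ |
| 3 | 6, 12 | 3 | 32 | $1^63^6$ |
| 3 | 9, 6 | 0 | 4 | $1^{-3}3^9$ |
| 5 | 4, 8 | 3 | 8 | $1^45^4$ |
| 5 | 5, 4 | 0 | 2 | $1^{-1}5^5$ |
| 7 | 3, 6 | 3 | 4 | $1^37^3$ |
| 9 | 3, 1, 4 | 3 | 2 | $1^33^{-2}9^3$ |
| 11 | 2, 4 | 3 | 2 | $1^211^2$ |
| 15 | 1, 2, 2, 4 | 3 | 2 | $1^13^15^115^1$ |
| 15 | 2, 1, 1, 2 | 3 | 1 | $1^23^{-1}5^{-1}15^2$ |
| 23 | 1, 2 | 3 | 1 | $1^123^1$ |

The Frame shape $\prod d^{k_d}$ is defined by $\prod_{j\bmod M}(1-\mathbf e(j/M)z)^{c(j)}=\prod_d(1-z^d)^{k_d}$.

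For example, give every integer $k$ colors and the multiples of an odd $p>1$ another $k$. An identity then holds exactly for
$$(p,k)=(3,2),\ (3,6),\ (5,4),\ (7,1),\ (7,3),\ (11,2),\ (23,1).$$
So the five classical degrees are the only odd ones that occur.

The eleven shapes are those of the odd-order elements of Conway's group $Co_0$ having a fixed vector and nonzero trace; see [Ko]. Duncan and Mack-Crane [DM] proved a corresponding eta identity for every element of $Co_0$, and (i) is a case of Warnaar's family. What is new in Theorem 2 is that the list is complete. In contrast with Martin's classification of multiplicative eta quotients [Ma], it is not assumed that the products are eta quotients.

**Theorem 3.** Give the multiples of 23 two colors and all other integers one. For odd $N\ge3$, there is an explicit bijection between partitions of $N$ into distinct odd parts and partitions of $N-3$ into distinct even parts.

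Together with [SZ1, Lemma 2.2], this is the bijective proof requested in the concluding conjecture of [SZ1].

## 2. The dual equation

For a symmetric coloring $s$ with period $C$, put $\Pi_s^\pm=\prod_{j\ge1}(1\pm q^j)^{s(j)}$ and
$$\alpha_s=\frac C4\sum_{j=0}^{C-1}s(j)B_2(j/C),\qquad P_s(z)=\prod_{j\bmod C}(1-\mathbf e(j/C)z)^{s(j)},$$
where $B_k$ is the Bernoulli polynomial. Set
$$Z_{s,\varepsilon}=2^{s(0)/2}q^{\alpha_s}(\Pi_s^++\varepsilon\Pi_s^-)=2^{s(0)/2+|\varepsilon|}\sum_ND_{s,\varepsilon}(N)q^{N+\alpha_s}.$$
For a polynomial $P$ with $P(0)=1$, let
$$F_P=\prod_{j\ge1\text{ odd}}P(Q^j),\qquad R_P=\prod_{j\ge2\text{ even}}P(Q^j).$$

**Proposition 4.** Let $s,t$ be symmetric with common period $C$. Put $P=P_s$, $\tilde P=P_t$, $\kappa=\varepsilon\sqrt{P(1)}$ and $\tilde\kappa=\tilde\varepsilon\sqrt{\tilde P(1)}$. Then (1) holds for some $K,r$ if and only if $P,\tilde P$ have the same degree $n$ and, for some constant $\delta$,
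$$F_P-F_{\tilde P}=\delta Q^{n/24}+Q^{n/8}(\tilde\kappa R_{\tilde P}-\kappa R_P).\tag{2}$$
In that case $Z_{s,\varepsilon}-Z_{t,\tilde\varepsilon}=\delta$, and $K,r$ are determined. The identity is sporadic exactly when $\delta\ne0$. It then fails only at $N=-\alpha_s$, and $\alpha_s,\alpha_t\in\mathbb Z$.

*Proof.* Let $y>0$, $q_0=e^{-2\pi y}$, $Q=e^{-\pi/y}$, and $P_x(z)=(1-\mathbf e(x)z)(1-\mathbf e(-x)z)$ for $0\le x<1$. The triple product identity and Poisson summation give
$$q_0^{B_2(x)/2}\prod_{k\ge0}(1+q_0^{k+x})(1+q_0^{k+1-x})=Q^{-1/12}F_{P_x},$$
$$q_0^{B_2(x)/2}\prod_{k\ge0}(1-q_0^{k+x})(1-q_0^{k+1-x})=2\sin(\pi x)\,Q^{1/6}R_{P_x}.$$
Take $q_0=q^C$ and $x=j/C$, raise to the power $s(j)/2$, and multiply over $j$. With $n=\deg P$, we get
$$Z_{s,\varepsilon}=Q^{-n/24}(F_P+\kappa Q^{n/8}R_P).\tag{3}$$

If (1) holds, then for suitable constants $K_1,\beta$, the difference $Z_{s,\varepsilon}-K_1q^\beta Z_{t,\tilde\varepsilon}$ is a finite combination of powers of $q$. It is therefore entire in $y$. Let $y\to0^+$, noting that $Q$ is smaller than every power of $y$. By (3), the degrees agree and $K_1q^\beta=1+O(Q^{1/24})$. Hence $K_1=1$ and $\beta=0$.

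The difference is now a bounded Laurent series in $Q^{1/24}$, so it equals $\delta+O(Q^{1/24})$. Being entire in $y$, it equals $\delta$. This is (2). The converse and the remaining assertions follow from (3) by comparing coefficients in $q$. ∎

Write $P(z)=\prod_i(1-\zeta_iz)$ and put
$$p_k=\sum_i\zeta_i^k,\qquad u_k=-p_k/k,\qquad \Sigma(P)=\{k\ge1:p_k\ne0\}.$$
Thus $\log P=\sum u_kz^k$ and $|u_k|\le n/k$. Tildes refer to $\tilde P$. By Fourier inversion, if $C$ is the least common period, then $\Sigma(P)\cup\Sigma(\tilde P)$ has greatest common divisor 1.

Suppose that $P\ne\tilde P$. Let $m$ be least with $u_m\ne\tilde u_m$, and put $\gamma=u_m-\tilde u_m$. Then $F_P-F_{\tilde P}=\gamma Q^m+\cdots$ and $R_P-R_{\tilde P}=O(Q^{2m})$. Comparing leading terms in (2) leaves two cases:
$$n=24m,\quad \gamma=\delta\ne0;\qquad\text{or}\qquad n=8m,\quad \delta=0,\quad \gamma=\tilde\kappa-\kappa.\tag{4}$$

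## 3. The dimension is bounded

Theorem 1(a) follows from (4) and the next result.

**Theorem 5.** Let $P\ne\tilde P$ be polynomials of degree $n$ with constant term 1, whose zeros are roots of unity. If they satisfy (2) with algebraic $\delta,\kappa,\tilde\kappa$, then
$$n\le n_0\gcd\big(\Sigma(P)\cup\Sigma(\tilde P)\big)$$
for an absolute constant $n_0$.

In Steps 1–3, all implied constants are absolute. The data lie in a number field, and each of its complex embeddings gives a solution of the same kind.

Call $b\in\Sigma(P)$ a *generator* of $P$ if no proper divisor of $b$ lies in $\Sigma(P)$. Then **$u_b$ is a nonzero algebraic integer, and $b\le n$.** To see this, write formally $P=\prod_k(1-w_kz^k)$, with algebraic integers $w_k$. Then $p_k=\sum_{i\mid k}iw_i^{k/i}$, so $w_i=0$ for the proper divisors $i$ of $b$, and $u_b=-w_b$. Some conjugate has modulus at least 1, which gives $b\le n$.

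We also need a bound for $\phi(z)=zP'(z)/P(z)$. On the unit disc, $\operatorname{Re}\phi<n/2$. With $d=\min\Sigma(P)$, Schwarz's lemma applied to $\phi/(n-\phi)$ gives
$$|\phi(z)|\le\frac{n|z|^d}{1-|z|^d}.\tag{5}$$

### Step 1. A sparse series

In the two cases of (4), put $G=1/F_P$ and $G=R_P/F_P$, respectively. Write $G=\sum G_jQ^j$. Then
$$-\log G=\sum_k\lambda_kQ^k,\qquad\lambda_k=\sum_{i\mid k}\chi(k/i)u_i.\tag{6}$$
Here $\chi(j)=1$ for odd $j$. For even $j$, it is $0$ in the first case and $-1$ in the second.

Equation (2) reads
$$1-F_{\tilde P}/F_P=Q^mY,\qquad Y=\gamma G+O(Q^{2m}).\tag{7}$$
Taking logarithms gives $\gamma G_j=u_{m+j}-\tilde u_{m+j}$ for $0\le j<m$. These numbers are algebraic integers, because $\gamma$ is a coefficient of $F_P-F_{\tilde P}$. All their conjugates have modulus at most $2n/m\le48$.

The inequality of McGehee, Pigno and Smith [MPS] states that, for integers $k_1<k_2<\cdots<k_J$,
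$$\sum_j\frac{|c_j|}{j}\ll\int_0^1\Big|\sum_jc_j\mathbf e(k_j\theta)\Big|\,d\theta.$$
Apply it to
$$\sum_{|k-m|<m}\Big(1-\frac{|k-m|}m\Big)(p_k-\tilde p_k)\mathbf e(k\theta).$$
This is a signed sum of $2n$ translated and modulated Fejér kernels, so its $L^1$ norm is at most $2n$. Its coefficients vanish for $k<m$.

Let $0=e_1<\cdots<e_L$ be the exponents occurring in $H=\sum_{j<m/2}G_jQ^j$. We obtain $\sum_i|\gamma G_{e_i}|/i\ll1$. Averaged over all embeddings, a nonzero algebraic integer has modulus at least 1. Hence **$L\ll1$.**

### Step 2. We have $d\gg n$

Put $x=n/d$, and suppose that $x$ is large.

Call an embedding *good* if $|\gamma|\ge1/x$. The norm of $\gamma$ has modulus at least 1, so the proportion of bad embeddings is at most $\log48/\log x$. Let $\|\cdot\|$ denote the root mean square over good embeddings.

For a generator $b$, we have $|u_b|\le x$ in every embedding, and the mean of $\log|u_b|$ is nonnegative. Its mean over good embeddings is therefore at least $-2\log48$. Thus
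$$\|u_b\|\gg1\quad\text{for every generator }b.\tag{8}$$

Fix a good embedding. The coefficients of $H$ are then $O(x)$.

*A zero-free disc for $H$.* Write $Q=e^{-\xi/n}$ and $\partial=\frac1nQ\frac d{dQ}=-\frac d{d\xi}$, and put $\Lambda=\partial\log G$. For $\operatorname{Re}\xi\ge1$, (5) gives
$$|\Lambda|\le\sum_{j\ge1}\frac j{e^{j/x}-1}\ll x^2.$$
The function $S=\partial H-\Lambda H$ is $O(x^3)$ there. It vanishes at $Q=0$ to order at least $m/2\ge n/48$. By Schwarz's lemma and Cauchy's estimates, for $\operatorname{Re}\xi\ge2$ and $j\le L$,
$$|\partial^j\Lambda|\ll x^2,\qquad|\partial^jS|\ll x^3e^{-\operatorname{Re}\xi/48}.$$
At a zero of $H$ in this region, induction using $\partial H=\Lambda H+S$ gives $|\partial^jH|\ll x^{2j+1}e^{-\operatorname{Re}\xi/48}$. On the other hand,
$$\prod_{i=2}^L\Big(1-\frac n{e_i}\partial\Big)H=1,$$
and $n/e_i\le x$ because $G=1+O(Q^d)$. Hence $1\ll x^{3L}e^{-\operatorname{Re}\xi/48}$, so $\operatorname{Re}\xi\ll\log x$.

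Put $U=x^{9/10}$. We conclude that $H$ has no zeros in $|Q|\le e^{-1/(dU)}$.

*A bound for $\lambda_k$.* On each ray from the origin, $\operatorname{Re}H$ is a nonzero real polynomial with at most $L$ terms. By Descartes' rule it has fewer than $L$ positive zeros. So $|\operatorname{Im}\log H|\le\pi L$ in the zero-free disc. Since $2dU<m/2$, Parseval's identity gives
$$\sum_{k\le2dU}|\lambda_k|^2\ll1.\tag{9}$$

*A bound for $u_{dk}$.* The Dirichlet series of $\chi$ is $(1-2^{-z})\zeta(z)$ or $(1-2^{1-z})\zeta(z)$. So its Dirichlet inverse has modulus at most $j$ at $j$. Also $\lambda_i=0$ for $i<d$. Inverting (6) and using (9), we get $|u_{dk}|\ll k^2$ for $k\le2U$. With $W=\lfloor x^{1/4}\rfloor$, it follows that
$$\sum_{k\le W}|p_{dk}|\ll dW^4\le n.$$

Consider the vectors $\mathbf v_k=(\zeta_1^{dk},\dots,\zeta_n^{dk})$, for $k$ in a set $I$ of $W$ consecutive integers. Their Gram matrix $(p_{d(k-l)})$ has absolute row sums $O(n)$, hence operator norm $O(n)$. Therefore
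$$\sum_{k\in I}|p_{dk}|^2=\sum_{k\in I}|\langle\mathbf v_k,\mathbf v_0\rangle|^2\ll n^2.$$
Covering $(U,2U]$ by such sets gives
$$\sum_{U<k\le2U}|u_{dk}|^2\ll\frac{x^2}{UW}\ll x^{17/20}.\tag{10}$$

*The contradiction.* Let $\ell\in(U,2U]$ be prime. If a generator $b\ne d$ divides $d\ell$, then $\ell=b/\gcd(b,d)$ and $\lambda_b=u_b$. By (8) and (9), this happens for only $O(1)$ primes.

For every other $\ell$, the only possible divisors of $d\ell$ in $\Sigma(P)$ are $d$ and $d\ell$. Hence $u_d=\lambda_{d\ell}-u_{d\ell}$. Summing $\|u_d\|^2$ over these primes and using (8)–(10), we obtain
$$x^{9/10}/\log x\ll x^{17/20}.$$
This is false for large $x$. Thus $d\gg n$, and also $\min\Sigma(\tilde P)\ge\min(d,m)\gg n$.

### Step 3. There are boundedly many generators

Now (5) gives $|\phi|\ll n$ on $|z|=e^{-1/n}$. So $\sum_{k\le n}|p_k|^2\ll n^2$ in every embedding. On average over the embeddings, each generator $b$ contributes at least $b^2\gg n^2$. Therefore $P$ has $O(1)$ generators, and likewise so does $\tilde P$.

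### Step 4. The generators are commensurable

Suppose that Theorem 5 fails along a sequence of solutions. Let $b_0=m$, and let $b_1,\dots,b_h$ list the generators of $P$ and $\tilde P$. Passing to a subsequence, we may assume that:

- $h$ is constant;
- each $b_i/n$ has a positive limit;
- each fixed integer combination of the $b_i$ is eventually zero or eventually nonzero.

Let $\Omega$ be the quotient of $\mathbb Z^{h+1}$ by the eventual relations. It is a lattice, generated by the images $\omega_0,\dots,\omega_h$ of the basis vectors. Eventually $\omega_i\mapsto b_i$ defines a homomorphism $\iota:\Omega\to\mathbb Z$, and $\iota$ is eventually injective on any fixed finite set. The limit of $\iota/n$ is positive on each $\omega_i$, so these vectors span a pointed cone.

If $\Omega$ had rank 1, then $n/\gcd(b_i)$ would be bounded. So the rank is at least 2, and the cone has an extreme ray not containing $\omega_0$. Let $\omega$ be the primitive lattice vector on this ray. Choose a linear form, called the *weight*, that vanishes on the ray, is positive on the rest of the cone, and equals 1 at $\omega_0$.

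All series in (7) have exponents in $\iota(\Gamma)$, where $\Gamma$ is the monoid generated by $\omega$ and the $\omega_i$. For fixed $J$, the elements of $\Gamma$ with $\iota\le Jn$ eventually lie in a fixed finite set. So, up to order $Q^{Jn}$, the weight eventually defines a grading of these series. The next three paragraphs are understood in this sense, for each fixed $J$.

By (7), $\log(F_P/F_{\tilde P})=-\log(1-Q^mY)$ has no terms of weight 0. By induction on $k$,
$$u_{k\iota(\omega)}=\tilde u_{k\iota(\omega)}=:v_k.$$

Put $z=Q^{\iota(\omega)}$. It follows from (2) that the weight 0 part of $Y$ is $\gamma G^{(0)}(z)$, where
$$-\log G^{(0)}(z)=\sum_kz^k\sum_{i\mid k}\chi(k/i)v_i.$$
So the weight 1 part of $\log(F_P/F_{\tilde P})$ is $\gamma Q^mG^{(0)}(z)$.

Every exponent in $\log(F_P/F_{\tilde P})$ is a multiple of some $b_i$. But the vectors $\omega_0+j\omega$ lie on distinct rays. Hence there is a fixed $j_0$ such that, for each $j>j_0$, the coefficient of $z^j$ in $G^{(0)}$ is eventually zero.

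The extreme ray contains some $\omega_i=k_1\omega$ with $i\ge1$. Replacing each solution by a conjugate, we may assume that $|v_{k_1}|\ge1$. Also $v_k=O(1/k)$ uniformly. Pass to a subsequence along which each $v_k$ has a limit $v_k^*$, and put $\lambda_k^*=\sum_{i\mid k}\chi(k/i)v_i^*$. Then
$$\exp\Big(-\sum_k\lambda_k^*z^k\Big)$$
is a polynomial. Since $\lambda_k^*=O(\log2k)$, it has no zeros in the open unit disc. Factoring it shows that $\lambda_k^*\to0$.

However, let $k_0$ be least with $v^*_{k_0}\ne0$. As $\ell\to\infty$ through primes, $\lambda^*_{k_0\ell}=v^*_{k_0}+O(1/\ell)$. This contradiction proves Theorem 5. ∎

## 4. Proof of Theorem 1(b) and (c)

Fix $n\le n_0$ with $8\mid n$. Regard the reciprocal roots of $P,\tilde P$ as a point of $(\mathbb C^*)^{2n}$. Define $\delta$ as the coefficient of $Q^{n/24}$ in $F_P-F_{\tilde P}$, which is a polynomial function of the point.

Let $V$ consist of the points whose halves are each stable under inversion, and for which (2) holds with some $\kappa,\tilde\kappa$ satisfying
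$$\kappa^3=P(1)\kappa,\qquad\tilde\kappa^3=\tilde P(1)\tilde\kappa.$$
This is the image of an algebraic set under a finite map, so it is Zariski closed. By Proposition 4, its torsion points are exactly the points that give identities.

Laurent's theorem [La] states that the torsion points of a closed subvariety of an algebraic torus lie in finitely many torsion translates of subtori contained in that subvariety. This proves (c).

For (b), it suffices to show that $\delta=0$ on every linear family of positive dimension. Take a rational point $x$ of the family and a line $x+\theta v$ in it, with $v\ne0$ integral. Say the first half of $v$ is nonzero. On a suitable interval of $\theta$,
$$\alpha_s/C=\tfrac14\sum_{i\le n}B_2(\{x_i+\theta v_i\})$$
is a rational polynomial of degree exactly 2.

Take $\theta=j/\ell$ in this interval, with $\ell$ a large prime not dividing $j$. The value has $\ell$-adic valuation $-2$, while $\ell^2\nmid C$. So $\alpha_s\notin\mathbb Z$, and $\delta=0$ by Proposition 4. Since $\delta$ is a trigonometric polynomial in $\theta$, it vanishes identically, and in particular at $x$. ∎

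## 5. Proof of Theorem 2

Let $s$ and $t$ be the restrictions of $c$ to the odd and even integers, extended by zero. Take $C=2M$. Until §5.6, assume that the relation of Theorem 2 holds.

### 5.1. Symmetry

Put $q=e^{-y}$. We have $\Pi_s^++(-1)^r\Pi_s^-=2Kq^r\Pi_t^++O(1)$ as $y\to0^+$. Here $0<\Pi_s^-\le1$ and $\log\Pi_t^+\gg1/y$. So, to all orders in $y$,
$$\sum_{j\ge1}(s-t)(j)\log(1+e^{-jy})\sim\log2K-ry.$$
By Euler–Maclaurin summation, the coefficient of $y^k$ on the left is
$$-\varphi_k\frac{C^k}{k+1}\sum_{j=1}^C(s-t)(j)B_{k+1}(j/C).$$
Here $\varphi_k$ is the Taylor coefficient of $\log(1+e^{-y})$, which is nonzero for every even $k\ge2$. The polynomials $B_3,B_5,\dots$ span all polynomials $B$ with $B(1-x)=-B(x)$ and $B(0)=0$. Interpolation now shows that $s-t$ is symmetric, and hence so is $c$.

### 5.2. The dimension is 8 or 24

In this section put
$$P(z)=P_t(z)=\prod_{i\bmod M}(1-\mathbf e(i/M)z)^{c(2i)},$$
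and let $p_k$ refer to this polynomial. Then $P_s(z)=P^-(z):=P(-z)$, and (2) becomes
$$F_{P^-}-F_P=\delta Q^{n/24}+2AQ^{n/8}R_{P^-},\qquad2A=(-1)^{r+1}\sqrt{P(-1)}.\tag{11}$$

Let $\sigma$ be the automorphism of $\mathbb Q(\mathbf e(1/M))$ that squares the $M$th roots of unity. Then $p_{2k}=p_k^\sigma$. So the number $m$ of (4), which is the least odd element of $\Sigma(P)$, is its least element.

Suppose that some element of $\Sigma(P)$ is not divisible by $m$, and let $d$ be the least one. Then $d$ is odd. The coefficient of $Q^d$ in (11) is $2p_d/d$ on the left. On the right it is 0, since the right side is a series in $Q^m$ modulo $Q^{2d}$. This is impossible. As $M$ is the least period, we conclude that $m=1$. Thus
$$n\in\{8,24\},\qquad a:=p_1\ne0.$$

Since $n$ is even, so is $c(0)$. Write $c(0)=2w$. We claim that $w\ge1$.

The coefficients of $Z_{s,(-1)^r}$ are even. If $w=0$, Proposition 4 therefore forces $\Pi_t^+\equiv1\pmod2$. But in $\mathbb F_2[[q]]$,
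$$\Pi_t^+=\prod_{j\text{ odd}}(1+q^{2j})^{x_j},\qquad x_j=\sum_{i\ge0}2^ic(2^{i+1}j)\in\mathbb Z_2.$$
This product is 1 only if every $x_j=0$, because its nontrivial factors have different lowest nonconstant exponents. If $2^T\equiv1\pmod M$ with $T\ge1$, then $(1-2^T)x_j=\sum_{i<T}2^ic(2^{i+1}j)$. This is positive for some $j$, which proves the claim.

It follows that $\delta\in2\mathbb Z$. If $n=24$, then $\delta=2a$, so **$a$ is a nonzero integer.**

If $n=8$, write the reciprocal roots of $P$ as $1,1,\xi_1^{\pm2},\xi_2^{\pm2},\xi_3^{\pm2}$, with $\xi_i^M=1$. Put $y_i=\xi_i+\xi_i^{-1}$. The coefficient of $Q$ in (11) gives
$$y_1^2+y_2^2+y_3^2-4=\pm y_1y_2y_3.$$
Solving this quadratic gives $\pm y_3=\xi+\xi^{-1}$ with $\xi=\xi_1\xi_2^{\pm1}$. All orders are odd, so $\xi_1\xi_2^{\pm1}\xi_3^{\pm1}=1$ for some choice of signs. This is case (i).

From now on, $n=24$.

### 5.3. A Hecke eigenform

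Now let $q=Q^2=\mathbf e(\tau)$, and put $f=q\prod_{j\ge1}P(q^j)$. Since $P(z)P(-z)=P^\sigma(z^2)$, equation (11) is equivalent to
$$\tfrac12f\Big(\frac\tau2\Big)+\tfrac12f\Big(\frac{\tau+1}2\Big)+Af^\sigma(2\tau)=-af(\tau).\tag{12}$$

Write the reciprocal roots other than 1 as $\mathbf e(\pm x_i)$, with $x_i\in\frac2M\mathbb Z$ and $1\le i\le12-w$. Then
$$f\prod_i2\sin\pi x_i=\eta^{24}\prod_i\Theta(x_i,\tau),$$
where
$$\Theta(x,\tau)=2\sin\pi x\prod_{j\ge1}\frac{(1-\mathbf e(x)q^j)(1-\mathbf e(-x)q^j)}{(1-q^j)^2}$$
is the Jacobi form $\vartheta_1/\eta^3$ of weight $-1$ and index $1/2$. For $x\in\frac2M\mathbb Z$ and $g\in\Gamma_0(M^2)$ with lower right entry $d$, its transformation laws give $\Theta(x,\cdot)|_{-1}g=\Theta(dx,\cdot)$.

Thus $f$ is modular of weight $w$ on $\Gamma_1(M^2)$, possibly with poles at the cusps, and
$$\langle2\rangle f=\rho f^\sigma,\qquad\langle4\rangle f=\rho\rho^\sigma f^{\sigma^2},\qquad\rho=\prod_i2\cos\pi x_i.$$
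The number $\rho$ is a totally real unit, and $A=\pm2^{w-1}\rho$.

*The sign is $+$.* With this sign, the left side of (12) is $T_2f$. With the other sign, $f^\sigma(2\tau)$ would be a combination of $f$ and $T_2f$. It would then be invariant under $\left(\begin{smallmatrix}1&0\\M^2&1\end{smallmatrix}\right)$. But
$$\begin{pmatrix}2&0\\0&1\end{pmatrix}\begin{pmatrix}1&0\\M^2&1\end{pmatrix}=\begin{pmatrix}2&-1\\M^2&(1-M^2)/2\end{pmatrix}\begin{pmatrix}1&1\\0&2\end{pmatrix},$$
so its transform has order $1/2$ in $q$, whereas its own order is 2. Hence
$$A=2^{w-1}\rho,\qquad T_2f=-af.$$

*There are no poles.* Let $\mu$ be the least order in $q$ of an $SL_2(\mathbb Z)$-translate of $f$. Choose $g_0$ such that $f^\sigma|g_0$ has order $\mu$. The level is odd, so we may take $g_0\equiv I\pmod2$. Apply $\operatorname{diag}(2,1)^{-1}g_0\operatorname{diag}(2,1)\in\Gamma_0(2)$ to (12). The third term then has order $2\mu$, the first two have order at least $\mu/2$, and the right side has order at least $\mu$. So $\mu\ge0$.

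*The diamond operator.* The space $M_w(\Gamma_1(M^2))$ has a basis of cusp forms and Eisenstein series that are eigenvectors of both $T_2$ and $\langle2\rangle$ [DS, Chapters 4 and 5]. Consider a basis element occurring in $f$. Its $T_2$-eigenvalue is the nonzero integer $\lambda=-a$. Let $\psi$ be its $\langle2\rangle$-eigenvalue.

- For a cusp form, $T_2^*=\langle2\rangle^{-1}T_2$ gives $\lambda=\psi\bar\lambda$. So $\psi=1$.
- For an Eisenstein series, $\lambda=\xi_1+2^{w-1}\xi_2$ and $\psi=\xi_1\xi_2$, where $\xi_1,\xi_2$ are roots of unity. If $w=1$, then again $\psi=\lambda/\bar\lambda=1$.
- For an Eisenstein series with $w\ge2$, the equation $|\lambda-2^{w-1}\xi_2|=1$ makes $\operatorname{Re}\xi_2$ rational. A nonreal $\xi_2$ would then give $|\operatorname{Im}\xi_1|\ge\sqrt3$. So $\xi_1,\xi_2\in\{\pm1\}$.

Comparing leading coefficients, we conclude that
$$\rho\rho^\sigma=1,\qquad\text{and }\rho=1\text{ unless }w\ge2\text{ and }|a|=2^{w-1}-1.\tag{13}$$

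### 5.4. Rationality

Write $P(-z)=\sum E_jz^j$. The coefficients of $Q^3,Q^5,Q^7$ in (11) are equivalent to
$$A=E_3+E_1,\qquad E_5+E_1E_2+E_1=AE_1,\qquad E_7+E_1E_4=E_5+E_2E_3.$$
Put $b_k=(p_k-a)/k$ for $k=3,5,7$. Since $p_{2k}=p_k^\sigma$,
$$P(-z)=(1+z)^a\exp\big(b_3z^3+b_5z^5-\tfrac12b_3^\sigma z^6+b_7z^7+O(z^8)\big).$$
The three equations become
$$\begin{aligned}
b_3&=A-a-\tbinom a3,\\
b_5&=\tfrac{a(3-a)}2b_3+\tfrac{24-a}5\tbinom a4,\\
b_7&=\big(1-\tbinom a2\big)b_5-\tfrac a2(b_3^2-b_3^\sigma)-\big(a+\tbinom a4\big)b_3+\tfrac{24-a}7\tbinom{a+3}6.
\end{aligned}\tag{14}$$

Suppose that $\rho\ne\pm1$. The algebraic integer $\nu=\rho-\rho^{-1}$ is nonzero and satisfies $\nu^\sigma=-\nu$. So $\nu^2-1\ne0$, and some conjugate has $\nu^2\ge2$. After conjugating, we may assume that $|\nu|\ge\sqrt2$, $|\rho|>1.9$ and $|\rho^\sigma|<0.53$.

Every $p_k$ lies in $[4w-24,24]$. By (14), each case allowed by (13) contradicts this:

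| Case | Consequence |
|---|---|
| $w\ge4$ | $\lvert p_3-p_6\rvert=3\cdot2^{w-1}\lvert\nu\rvert>32$ |
| $w=3$, $a=-3$ | $p_6=36+12\rho^\sigma>24$ |
| $w=3$, $a=3$ | $b_3=4\rho-4$ and $b_7<3-\frac32b_3(b_3+2)<-27$ |
| $w=2$, $a=-1$ | $\lvert p_5\rvert=\lvert4-20\rho\rvert>24$ |
| $w=2$, $a=1$ | $b_3=2\rho-1$ and $p_7=1-\frac72(b_3^2-b_3^\sigma)<-24$ |

Hence $A=\pm2^{w-1}$.

For odd $k\ge3$, the coefficient of $Q^k$ in (11) expresses $p_k$ as a rational polynomial in $A,p_1,\dots,p_{k-1}$. For even $k$ we have $p_k=p_{k/2}^\sigma$. By induction, **$P$ has rational coefficients and is determined by $(a,A)$.**

### 5.5. Enumeration

Now $P$ is a product of cyclotomic factors of odd orders. A factor of order $d$ contributes the Ramanujan sum $c_d(k)\ge-\varphi(d)/2$ to $p_k$. So
$$-9\le3w-12\le p_k\le24.$$
By (14), $p_3=3A-a(a^2-3a+6)/2$, and the cubic is increasing in $a$. For $A=\pm2^{w-1}$ and $1\le w\le12$, the bounds on $p_1$ and $p_3$ leave the pairs in the first two columns below. The bounds on $p_5$ and $p_7$ then leave those in the last column.

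| $a$ | Possible $A$ | Test from (14) | Remaining $A$ |
|---|---|---|---|
| 24 | 2048 | | 2048 |
| 6 | 32 | | 32 |
| 5 | 16 | $p_5=75$ | none |
| 4 | 8 | | 8 |
| 3 | 1, 2, 4, 8 | $p_7=24-\frac{21}2(A-3)(A-4)$ | 2, 4 |
| 2 | −1, 1, 2, 4, 8 | $p_7=2-7(A-1)(A-2)$ | 1, 2 |
| 1 | −1, 1, 2, 4, 8 | $p_7=1-\frac72(A-1)(A-2)$ | 1, 2 |
| −1 | −2, −1, 1, 2, 4 | $p_5=4-10A$ | −2, −1, 1 |
| −2 | −4, −2, −1, 1, 2 | $p_5=-22-25A$ | −1 |
| −3 | −4 | | −4 |

Three of the fourteen remaining pairs are impossible.

First, $c_d(3)+c_d(7)-c_d(1)\le\varphi(d)$ for every $d$. Indeed, two terms cancel if $21\nmid d$, and otherwise the left side is at most 11. Hence $p_3+p_7-p_1\le24$. For $(a,A)=(-1,1)$ and $(-2,-1)$, (14) gives the values 29 and 34, so these pairs are excluded.

Next, $(a,A)=(-1,-1)$ has $w=1$ and $p_5-p_1=15$. A factor of order 5 contributes 5 to this difference, factors of orders 15 and 25 contribute $-5$, and other possible factors contribute 0. As the total degree is 24, there must be exactly three factors of order 5 and none of order 15 or 25.

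Remove these and the two factors of order 1. What is left has degree 10 and trace 0, and its factors have orders among 3, 7, 9, 11. Their traces are $-1,-1,0,-1$, so all have order 9. This is impossible in degree 10.

Eleven pairs remain.

### 5.6. Existence

In case (i), equation (11) is the product form of Jacobi's relation
$$\vartheta_3(0)\prod_{i=1}^3\vartheta_3(z_i)-\vartheta_4(0)\prod_{i=1}^3\vartheta_4(z_i)=\vartheta_2(0)\prod_{i=1}^3\vartheta_2(z_i),\qquad z_1+z_2+z_3=0;$$
see [Mu, Chapter I, §5]. Proposition 4 then gives the identity.

For each Frame shape in (ii), $f=\prod\eta(d\tau)^{k_d}$. One checks that
$$\sum_ddk_d=24,\qquad\sum_d\frac Mdk_d\in\{0,24\},\qquad\sum_d\frac{\gcd(d,l)^2}dk_d\ge0\quad(l\mid M).$$
By the standard criterion [On, Theorems 1.64 and 1.65], $f$ is a holomorphic form of weight $w=\frac12\sum k_d$ on $\Gamma_0(M)$. Its character satisfies $\psi(2)=\prod_d\left(\frac2d\right)^{k_d}$.

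Put $a=k_1$ and $A=2^{w-1}\psi(2)$. The eleven shapes give exactly the eleven remaining pairs, and (14) holds with $b_j=k_j$. This says that $T_2f+af=O(q^5)$. In every case $w[SL_2(\mathbb Z):\Gamma_0(M)]/12\le4$, so $T_2f=-af$ by the valence formula.

Thus (11) holds. Proposition 4 gives the identity, with $K=2^{w-1}$ and $r=\alpha_t-\alpha_s=\frac18\sum_dk_dM/d$. ∎

## 6. Proof of Theorem 3

Warnaar's bijection, used as in the proof of [SZ1, Lemma 2.2] for the classes $\pm1\bmod4$, identifies partitions into distinct odd parts with pairs $(d,\nu)$. Here $d\in\mathbb Z$, $\nu$ is any partition, and the size is $2d^2-d+4|\nu|$. Then $x=|4d-1|$ runs once through the positive odd integers, and the size is
$$(x^2-1)/8+4|\nu|.$$

Given a partition into distinct even parts, halve the parts congruent to 2 modulo 4 and encode them as $(x,\nu)$. Divide the other parts by 4 to get $\lambda$, and put $\mu=\lambda\cup\nu\cup\nu$. This is a bijection onto pairs $(x,\mu)$ with $\mu$ arbitrary, and the size is
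$$(x^2-1)/4+4|\mu|.$$

Encode the parts of the second color in the same way, after dividing them by 23. A colored partition of either kind thus becomes a pair of positive odd integers together with a pair of partitions $\boldsymbol\mu=(\mu_1,\mu_2)$.

Let $\theta=\sqrt{-23}$, and write the integers of $\mathbb Q(\theta)$ as $\xi=(x+y\theta)/2$. The conditions $x\equiv y\pmod4$ and $x\equiv y\pmod3$ define prime ideals $\mathfrak p$ and $\mathfrak q$, with $\mathfrak p\bar{\mathfrak p}=(2)$ and $\mathfrak q\bar{\mathfrak q}=(3)$.

The map $\xi\mapsto(|x|,|y|)$ identifies $X=(\mathfrak p\setminus\bar{\mathfrak p})/\{\pm1\}$ with the pairs of positive odd integers. Let $X_k$ be the subset of norm $k$, and put
$$R=R(\boldsymbol\mu)=(N+3)/2-2|\mu_1|-46|\mu_2|.$$
The two sets in Theorem 3 become
$$\{(\xi,\boldsymbol\mu):\xi\in X_{4R}\}\qquad\text{and}\qquad\{(\xi,\boldsymbol\mu):\xi\in X_{2R}\}.$$
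Norms and the defining congruences give the factorizations
$$\Big(\frac{3-\theta}8\Big)=\mathfrak p\,\bar{\mathfrak p}^{-2},\qquad\Big(\frac{5-\theta}8\Big)=\mathfrak q\,\mathfrak p^{-2},\qquad\Big(\frac{1-\theta}4\Big)=\bar{\mathfrak q}\,\mathfrak p^{-1}.$$

**Case $N\equiv3\pmod4$.** Here $R$ is odd. By the first factorization, $\xi\mapsto\bar\xi(3-\theta)/8$ is a bijection $X_{4R}\to X_{2R}$, as required.

**Case $N\equiv1\pmod4$.** Here $R$ is even. Multiplication by $(5-\theta)/8$ and by $(1-\theta)/4$, respectively, identifies our two sets with
$$\mathcal A=\{(\xi,\boldsymbol\mu):\xi\in X_{3R},\ \xi\in\mathfrak q\},\qquad\mathcal B=\{(\xi,\boldsymbol\mu):\xi\in X_{3R},\ \xi\in\bar{\mathfrak q}\}.$$
On $\mathcal A\cap\mathcal B$, use the identity map.

The symmetric difference consists of the pairs for which $x$ and $y$ are prime to 6. Write uniquely $|x|=|6i_1-1|$ and $|y|=|6i_2-1|$, and put $n_k=|\mu_k|+i_k(3i_k-1)/2$. The norm condition becomes
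$$n_1+23n_2=(N-1)/4>0.$$
Such a pair lies in $\mathcal A$ exactly when $x\equiv y\pmod{12}$, that is, when $i_1+i_2$ is even.

The involution of Bressoud and Zeilberger [BrZ] acts on the pairs $(i,\mu)$ with a given positive value of $|\mu|+i(3i-1)/2$, and changes the parity of $i$. Apply it to $(i_k,\mu_k)$ for the first $k$ with $n_k>0$. This exchanges $\mathcal A\setminus\mathcal B$ with $\mathcal B\setminus\mathcal A$ and completes the bijection. ∎

## References

[BB] N. D. Baruah and B. C. Berndt, Partition identities and Ramanujan's modular equations, *J. Combin. Theory Ser. A* 114 (2007), 1024–1045.

[Be] B. C. Berndt, Partition-theoretic interpretations of certain modular equations of Schröter, Russell, and Ramanujan, *Ann. Comb.* 11 (2007), 115–125.

[BZ] B. C. Berndt and R. R. Zhou, Proofs of conjectures of Sandon and Zanello on colored partition identities, *J. Korean Math. Soc.* 51 (2014), 987–1028.

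[BrZ] D. M. Bressoud and D. Zeilberger, Bijecting Euler's partitions-recurrence, *Amer. Math. Monthly* 92 (1985), 54–55.

[DS] F. Diamond and J. Shurman, *A First Course in Modular Forms*, Springer, 2005.

[DM] J. F. R. Duncan and S. Mack-Crane, The moonshine module for Conway's group, *Forum Math. Sigma* 3 (2015), e10.

[FK] H. M. Farkas and I. Kra, Partitions and theta constant identities, *Contemp. Math.* 251 (2000), 197–203.

[K1] S. Kim, Bijective proofs of partition identities arising from modular equations, *J. Combin. Theory Ser. A* 116 (2009), 699–712.

[K2] S. Kim, A generalization of the modular equations of higher degrees, *J. Combin. Theory Ser. A* 180 (2021), 105420.

[K3] S. Kim, General theta function identities (2026), as described in [Ta].

[Ko] T. Kondo, The automorphism group of Leech lattice and elliptic modular functions, *J. Math. Soc. Japan* 37 (1985), 337–362.

[La] M. Laurent, Équations diophantiennes exponentielles, *Invent. Math.* 78 (1984), 299–327.

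[Ma] Y. Martin, Multiplicative η-quotients, *Trans. Amer. Math. Soc.* 348 (1996), 4825–4856.

[MPS] O. C. McGehee, L. Pigno and B. Smith, Hardy's inequality and the $L^1$ norm of exponential sums, *Ann. of Math.* 113 (1981), 613–618.

[Mu] D. Mumford, *Tata Lectures on Theta I*, Birkhäuser, 1983.

[On] K. Ono, *The Web of Modularity*, CBMS 102, Amer. Math. Soc., 2004.

[SZ1] C. Sandon and F. Zanello, Warnaar's bijection and colored partition identities, I, *J. Combin. Theory Ser. A* 120 (2013), 28–38.

[SZ2] C. Sandon and F. Zanello, Warnaar's bijection and colored partition identities, II, *Ramanujan J.* 33 (2014); arXiv:1202.0907.

[Ta] D. Tang, An elementary approach to Sun Kim's general theta function identities, arXiv:2609.09751.

[Wa] S. O. Warnaar, A generalization of the Farkas and Kra partition theorem for modulus 7, *J. Combin. Theory Ser. A* 110 (2005), 43–52.
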